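\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oa}{\overline{\alpha}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof of the boundary $C^{1,\alpha}$-estimate]{A short proof of the boundary $C^{1,\alpha}$-estimate for fully nonlinear degenerate/singular parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary $C^{1,\alpha}$-estimate of Lee and Yun for the solutions class of
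$$u_t - x_n^{\gamma} F(D^2 u,x,t) = f, \qquad \gamma<1.$$
It uses the interior Harnack inequality, one explicit barrier, and one iteration, which treats the forcing term and the boundary data from the start.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the behavior near $\{x_n=0\}$ of viscosity solutions of
\begin{equation} \label{eq:model}
	u_t - x_n^{\gamma} F(D^2 u,x,t) = f,
\end{equation}
where $\gamma<1$, $F$ is uniformly parabolic, and $f$ is bounded. The equation degenerates on the boundary if $\gamma>0$ and is singular there if $\gamma<0$. It models porous medium type equations with exponent $m=1/(1-\gamma)$; see \cite{DH98,LY23}.

First order regularity at the boundary depends on \eqref{eq:model} only through the extremal inequalities
\begin{equation}\label{eq:main}
	\left\{\begin{aligned}
		u_t - x_n^{\gamma}\cM^{-}_{\lambda, \Lambda}(D^2u) & \ge -\|f\|_{L^{\infty}(Q_1^+)} \\
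		u_t - x_n^{\gamma}\cM^{+}_{\lambda, \Lambda}(D^2u) & \leq \|f\|_{L^{\infty}(Q_1^+)}
	\end{aligned}\right.
	\quad \text{in } Q_1^+.
\end{equation}
Write $T_1$ for the flat boundary of $Q_1^+$ and $\rho \coloneqq |x|+|t|^{\frac{1}{2-\gamma}}$; the remaining notation is in Section~\ref{sec:pre}. Our purpose is to give a simpler proof of the following theorem of Lee and Yun \cite[Theorem 1.1]{LY23}. Their second order estimates are not considered here.

\begin{theorem}[Boundary $C^{1,\alpha}$-estimate] \label{thm:main}
There is $\oa\in(0,1)$, depending only on $n$, $\lambda$, $\Lambda$, and $\gamma$, with the following property. Let $\alpha\in(0,\oa)$ and $\alpha\le 1-\gamma$. Let $u\in C(\overline{Q_1^+})$ satisfy \eqref{eq:main} and $u=g$ on $T_1$, where $g\in C^{1,\alpha}(0,0)$, and put
$$N\coloneqq \|u\|_{L^{\infty}(Q_1^+)}+\|f\|_{L^{\infty}(Q_1^+)}+\|g\|_{C^{1,\alpha}(0,0)}.$$
Then there is an affine function $L$ such that
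\begin{equation*}
	|u(x,t)-L(x)|\le CN\rho^{1+\alpha} \quad\text{in } Q_1^+ \qquad\text{and}\qquad |Du(0,0)|=|DL|\le CN,
\end{equation*}
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\gamma$, and $\alpha$.
\end{theorem}

\begin{remark}[Other boundary points]
As in the proof in \cite{LY23}, we have placed the boundary point at the origin. If $(x_0,t_0)\in T_1$ and $Q_R^+(x_0,t_0)\subset Q_1^+$, apply the theorem to $u(x_0+Rx,t_0+R^{2-\gamma}t)$. This gives the estimate at $(x_0,t_0)$ with constant $CR^{-1-\alpha}$, first in $Q_R^+(x_0,t_0)$ and then, by the bounds on $u$ and $L$, in the rest of $Q_1^+$. The dependence on $R$ is not displayed in \cite{LY23}, but it cannot be dropped. For $n\ge2$, the bounded harmonic function $\operatorname{Re}\sqrt{x_1-1+ix_n}$ satisfies \eqref{eq:main} with $f=0$, vanishes on $T_1$, and has normal derivative $\frac12(1-x_1)^{-1/2}$ there.
\end{remark}

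In \cite{LY23}, $\oa$ is a non-explicit exponent for which the estimate has first been proved with $f=0$ and $g=0$. Ours is such an exponent too (Remark~\ref{rmk:hom}). To show that the range of $\alpha$ does not suffer from our choice of $\oa$, we also prove the following supplement. It covers the exponent of \cite[Lemma 3.4]{LY23}, however that is chosen.

\begin{theorem}[Prescribed exponent] \label{thm:exp}
Let $\beta\in(0,1]$ and $C_\beta>0$. Suppose that for every $v\in C(\overline{Q_1^+})$ satisfying \eqref{eq:main} with $f=0$, $|v|\le1$, and $v=0$ on $T_1$, there is $a\in[-C_\beta,C_\beta]$ such that
\begin{equation}\label{eq:beta}
	|v-ax_n|\le C_\beta\,\rho^{1+\beta}\quad\text{in } Q_{1/2}^+.
\end{equation}
Then Theorem~\ref{thm:main} holds with $\beta$ in place of $\oa$, and with $C$ depending also on $\beta$ and $C_\beta$.
\end{theorem}

For $\gamma=0$, estimates of this kind go back to Krylov \cite{Kry83}. Caffarelli simplified the proof for zero boundary values by using a polynomial barrier in a thin box; see \cite{Kaz85} and \cite[Theorem 9.31]{GT01}. There are two established ways to include boundary data.

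The first has two stages. A Lipschitz estimate, a Hopf principle, and an iteration settle the case of zero data. A compactness argument and a second iteration then give the general case. This is the route of Silvestre and Sirakov \cite{SS14} and of Lian and Zhang \cite{LZ20,LZ22}, and it is followed in the recent paper \cite{Chu26}. The proof in \cite{LY23} is of this type. It needs three barriers, because the Hopf principle is proved separately for the two signs of $\gamma$, and it applies them through a comparison principle based on the Jensen--Ishii lemma.

The second is a direct iteration for uniformly elliptic or parabolic equations, due to Wang \cite{Wan92b}, Li and Wang \cite{LW06}, and Ma and Wang \cite{MW12}. This is the work closest to ours. In the form given in \cite{LiZ19,Hua19}, one traps $u$ between $kx_n-B$ and $Kx_n+B$, uses an upper and a lower barrier, decides at each scale which side improves, and solves a coupled recursion for $k$, $K$, and $B$.

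Our proof is also direct, and it rests on two observations. First, the Lipschitz estimate and the Hopf principle are cases of a single inequality (Lemma~\ref{lem:hopf}), which one barrier proves for every $\gamma<1$. Second, this inequality is \emph{linear} in the value of the solution at a reference point. When it is applied on both sides of $|v|\le x_n+\eta$, it produces the new slope by a formula, and the same bound reappears after rescaling (Lemma~\ref{lem:step}). Thus Theorem~\ref{thm:main} needs no alternative between two sides, no coupled recursion, no preliminary theorem for zero data, and no compactness. The barrier itself is Caffarelli's, combined with the power $x_n^{2-\gamma}$ from \cite[Lemma 3.1]{LY23}. Hopf estimates with a forcing term appear in \cite{SS14}, and lower bounds that allow a small negative part are familiar from the boundary Harnack principle \cite{DS20}.

Section~\ref{sec:pre} fixes the notation and recalls the interior estimates. Section~\ref{sec:c1a} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:exp} adds Theorem~\ref{thm:exp}, and only there is compactness used.

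\section{Preliminaries} \label{sec:pre}
We write $x=(x',x_n)$ and, for $r>0$,
\begin{equation*}
	Q_r\coloneqq\{|x|<r\}\times(-r^{2-\gamma},0],\qquad Q_r^+\coloneqq Q_r\cap\{x_n>0\},\qquad T_r\coloneqq Q_r\cap\{x_n=0\}.
\end{equation*}
The translate of $Q_r^+$ by $(x_0,t_0)\in T_1$ is $Q_r^+(x_0,t_0)$. A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$, and $\gamma$.

\subsection{H\"older Spaces}
\begin{definition}
We say that $g\in C^{1,\alpha}(0,0)$ if $|g-L_g|\le K\rho^{1+\alpha}$ on $T_1$ for some affine function $L_g(x')$ and some $K\ge0$. With the least such $K$, we set
$$\|g\|_{C^{1,\alpha}(0,0)}\coloneqq |L_g(0)|+|DL_g|+K.$$
\end{definition}
Allowing a multiple of $t$ in $L_g$ would add nothing, since $|t|\le\rho^{1+\alpha}$ on $T_1$ when $\alpha\le1-\gamma$.

\subsection{Viscosity Solutions}
For $0<\lambda\le\Lambda$, the Pucci operators $\cM^+_{\lambda,\Lambda}(M)$ and $\cM^-_{\lambda,\Lambda}(M)$ are the supremum and the infimum of $\operatorname{tr}(AM)$ over $\lambda I\le A\le\Lambda I$. We abbreviate
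$$\cP^{\pm}\varphi\coloneqq\varphi_t-x_n^{\gamma}\cM^{\pm}_{\lambda,\Lambda}(D^2\varphi).$$

\begin{definition}
For $K\ge0$, the class $S^*(K)$ consists of all $u\in C(\overline{Q_1^+})$ with $\cP^-u\ge-K$ and $\cP^+u\le K$ in $Q_1^+$ in the viscosity sense. That is, $\cP^-\varphi\ge-K$ at each point of $Q_1^+$ where a test function $\varphi$ (of class $C^2$ in $x$ and $C^1$ in $t$) touches $u$ from below, and $\cP^+\varphi\le K$ at each point where it touches $u$ from above.
\end{definition}

Thus \eqref{eq:main} says that $u\in S^*(\|f\|_{L^\infty(Q_1^+)})$. For $c\in\mathbb{R}$, $r\in(0,1]$, and affine $l$, the definition gives
\begin{equation}\label{eq:scale}
	u\in S^*(K)\quad\Longrightarrow\quad c\,u(rx,r^{2-\gamma}t)+l(x)\in S^*(|c|\,r^{2-\gamma}K).
\end{equation}

\subsection{Known Regularity Results}
We use the interior estimates of Krylov and Safonov \cite{KS80} in their viscosity form \cite[Theorems 4.18 and 4.19]{Wan92a}. The version below follows from the one on cylinders by the usual finite chain argument.

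\begin{theorem}[Interior estimates] \label{thm:KS}
Let $U\subset\mathbb{R}^n$ be a bounded connected open set, let $\Gamma\subset U\times(-1,0]$ be compact, and let $0<\lambda'\le\Lambda'$ and $K\ge0$. Suppose that $w$ is bounded and continuous and satisfies, in the viscosity sense,
$$w_t-\cM^-_{\lambda',\Lambda'}(D^2w)\ge-K\quad\text{and}\quad w_t-\cM^+_{\lambda',\Lambda'}(D^2w)\le K\quad\text{in } U\times(-1,0].$$
\begin{enumerate}[label=(\roman*)]
	\item If $w\ge0$ and $X\in U\times(-1,0]$ is strictly earlier in time than every point of $\Gamma$, then $w(X)\le H(\min_\Gamma w+K)$, where $H\ge1$ depends only on $n,\lambda',\Lambda',U,\Gamma$, and $X$.
	\item A H\"older norm of $w$ on $\Gamma$ is at most $C(\sup|w|+K)$, where the exponent and $C$ depend only on $n,\lambda',\Lambda',U$, and $\Gamma$.
\end{enumerate}
\end{theorem}

For $d\in(0,1)$, the theorem applies to every $w\in S^*(K)$ with $U=\{|x|<1,\ x_n>d\}$, $\lambda'=\lambda\min\{1,d^\gamma\}$, and $\Lambda'=\Lambda\max\{1,d^\gamma\}$. Part (i) is the only result quoted in the proof of Theorem~\ref{thm:main}. It is also an input of \cite{LY23}.

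\section{Boundary H\"older Gradient Estimates} \label{sec:c1a}

\subsection{A Hopf Principle for Sign-Changing Functions}
Fix the reference point
$$X_*\coloneqq(e_n/2,-7/8).$$

\begin{lemma} \label{lem:hopf}
There are universal constants $\mu\in(0,1/2]$ and $C_0\ge1$ such that, if $\varepsilon>0$ and
$$w\in S^*(\varepsilon),\qquad w\ge0\ \text{ on } T_1,\qquad w\ge-\varepsilon\ \text{ in } Q_1^+,$$
then
\begin{equation}\label{eq:hopf}
	w\ge\big(\mu\, w(X_*)-C_0\,\varepsilon\big)\,x_n\quad\text{in } Q_{1/2}^+.
\end{equation}
\end{lemma}

The number $\varepsilon$ need not be small. For $\varepsilon$ of the size of $w$, \eqref{eq:hopf} is the Lipschitz estimate, and as $\varepsilon\to0$ it becomes the Hopf principle.

\begin{proof}
Let $\sigma\coloneqq\min\{2,2-\gamma\}>1$, so that $x_n^{\gamma+\sigma-2}=\max\{1,x_n^\gamma\}$ for $0<x_n\le1$. Choose universal constants $A$ and $h\in(0,1/8]$ with
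$$\lambda\sigma(\sigma-1)A=17+32(n-1)\Lambda\qquad\text{and}\qquad Ah^\sigma\le1/2.$$
Apply Theorem~\ref{thm:KS}(i) to $w+\varepsilon\ge0$, with $d=h/2$ and $X=X_*$. We get a universal $H\ge1$ such that
\begin{equation}\label{eq:top}
	w\ge M-2\varepsilon\quad\text{on } \Gamma\coloneqq\{|x|\le\tfrac78,\ x_n\ge h,\ -\tfrac34\le t\le0\},\qquad M\coloneqq\frac{w(X_*)+\varepsilon}{H}\ge0.
\end{equation}
Put $\ell\coloneqq M/2-3\varepsilon/h$. We show that $w(y,s)\ge\ell y_n$ for every $(y,s)\in Q_{1/2}^+$, which gives \eqref{eq:hopf} with $\mu=1/(2H)$ and $C_0=3/h$. Note that $s>-1/2$.

If $y_n\ge h$, then $(y,s)\in\Gamma$ and $\ell y_n\le M/2-3\varepsilon\le w(y,s)$. If $y_n<h$, set
$$q\coloneqq16\,(|x'-y'|^2+s-t),\qquad D\coloneqq\{0<x_n<h,\ q<1,\ t<s\},$$
and consider the barrier
$$\varphi\coloneqq\ell x_n+(M+2\varepsilon)(Ax_n^\sigma-q).$$
On $\overline D$ we have $q\ge0$, $|x|\le7/8$, and $t\ge-3/4$. By the choice of $A$,
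$$\cP^-(Ax_n^\sigma-q)=16+32(n-1)\Lambda x_n^\gamma-\lambda\sigma(\sigma-1)A\,x_n^{\gamma+\sigma-2}\le-1\quad\text{in } D,$$
so $\cP^-\varphi\le-(M+2\varepsilon)<-\varepsilon$ in $D$. Since $\ell x_n\le M/2-3\varepsilon x_n/h$ and $Ax_n^\sigma\le1/2$, the three parts of the parabolic boundary of $D$ give
\begin{alignat*}{2}
	\varphi&=-(M+2\varepsilon)q\le0\le w &\qquad&\text{where } x_n=0,\\
	\varphi&\le \tfrac12M-\tfrac12(M+2\varepsilon)=-\varepsilon\le w &&\text{where } q=1,\\
	\varphi&\le \tfrac12M-3\varepsilon+\tfrac12(M+2\varepsilon)=M-2\varepsilon\le w &&\text{where } x_n=h,\text{ by \eqref{eq:top}}.
\end{alignat*}
Hence $\varphi\le w$ on $\overline D$. Indeed, otherwise $\varphi-\kappa/(s-t)-w$ would have a positive maximum at a point of $D$ for small $\kappa>0$, and the definition of $S^*(\varepsilon)$ would give $\cP^-\varphi\ge-\varepsilon$ at that point. In particular, $w(y,s)\ge\varphi(y,s)\ge\ell y_n$.
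\end{proof}

\subsection{Boundary $C^{1,\alpha}$-estimate}
Define the universal exponent $\oa\in(0,1)$ by
$$2^{-\oa}=1-\mu/2.$$

\begin{lemma}[Improvement of flatness] \label{lem:step}
For each $\alpha\in(0,\oa)$ there are $\theta\in(0,1/2]$, $0<\delta\le\eta\le1$, and $C_1>0$, depending only on $n$, $\lambda$, $\Lambda$, $\gamma$, and $\alpha$, such that
\begin{equation}\label{eq:flat}
	v\in S^*(\delta),\qquad |v|\le\delta\ \text{ on } T_1,\qquad |v|\le x_n+\eta\ \text{ in } Q_1^+
\end{equation}
implies
\begin{equation}\label{eq:better}
	|v-ax_n|\le\theta^\alpha(x_n+\theta\eta)\ \text{ in } Q_\theta^+\qquad\text{for some } a\in[-C_1,C_1].
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:flat} for some $0<\delta\le\eta\le1$, and let $a\coloneqq\mu\,v(X_*)$, so that $|a|\le1$. Both functions $x_n+\delta\pm v$ satisfy the hypotheses of Lemma~\ref{lem:hopf} with $\varepsilon=\eta$. Therefore
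$$x_n+\delta\pm v\ge(\mu/2\pm a-C_0\eta)\,x_n\quad\text{in } Q_{1/2}^+.$$
These two inequalities say precisely that
\begin{equation}\label{eq:onestep}
	|v-ax_n|\le(2^{-\oa}+C_0\eta)\,x_n+\delta\quad\text{in } Q_{1/2}^+.
\end{equation}
Now take $\theta=1/2$, $\eta=(2^{-\alpha}-2^{-\oa})/C_0$, $\delta=\eta/4$, and $C_1=1$.
\end{proof}

It remains to repeat this step.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $N>0$. Replacing $u$ by $\delta(u-L_g)/(4N)$, we have
$$u\in S^*(\delta),\qquad |u|\le\eta\ \text{ in } Q_1^+,\qquad |u|\le\tfrac{\delta}{4}\rho^{1+\alpha}\le\delta r^{1+\alpha}\ \text{ on } T_r\quad(0<r\le1).$$
We construct numbers $a_k$ such that, with $r=\theta^k$, the function
$$v_k(x,t)\coloneqq\frac{u(rx,r^{2-\gamma}t)-a_k\,r x_n}{r^{1+\alpha}}$$
satisfies \eqref{eq:flat}. The first two conditions hold for any $a_k$: the first by \eqref{eq:scale} and $\alpha\le1-\gamma$, the second by the bound on $T_r$. The third holds for $k=0$ with $a_0=0$. If it holds for $k$, take $a$ from \eqref{eq:better} for $v_k$ and set $a_{k+1}\coloneqq a_k+\theta^{k\alpha}a$. Then
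$$|v_{k+1}(x,t)|=\frac{|v_k(\theta x,\theta^{2-\gamma}t)-a\,\theta x_n|}{\theta^{1+\alpha}}\le x_n+\eta\quad\text{in } Q_1^+,$$
which completes the induction.

The $a_k$ converge to a limit $a_\infty$ with $|a_k-a_\infty|\le C_2\theta^{k\alpha}$, where $C_2\coloneqq C_1/(1-\theta^\alpha)$. In particular, $|a_\infty|\le C_2$. Each point of $Q_1^+$ lies in $Q_{\theta^k}^+\setminus Q_{\theta^{k+1}}^+$ for some $k\ge0$, and there $\rho\ge\theta^{k+1}$. Since $|v_k|\le2$, at that point
$$|u-a_\infty x_n|\le(2+C_2)\,\theta^{k(1+\alpha)}\le(2+C_2)\,\theta^{-2}\rho^{1+\alpha}.$$
For the original function, this is the theorem with $L=L_g+4N\delta^{-1}a_\infty x_n$.
\end{proof}

\section{The Range of the Exponent} \label{sec:exp}
Nothing in this section is needed for Theorem~\ref{thm:main}. We first note that the case of zero data holds with the exponent $\oa$ itself.

\begin{remark} \label{rmk:hom}
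Let $u\in S^*(0)$, $|u|\le1$, and $u=0$ on $T_1$. Lemma~\ref{lem:hopf}, applied to $\pm u$ with $\varepsilon=1$, gives $|u|\le Cx_n$ in $Q_{1/2}^+$. If $v\in S^*(0)$ and $|v|\le x_n$ in $Q_1^+$, then letting $\delta=\eta\to0$ in \eqref{eq:onestep} gives $|v-ax_n|\le2^{-\oa}x_n$ in $Q_{1/2}^+$. Iterating, we find $a_k$ with $|u-a_kx_n|\le C2^{-k\oa}x_n$ in $Q_{2^{-k}}^+$ for $k\ge1$. Hence $a_k\to a_\infty$ with $|a_\infty|\le C$, and
$$|u-a_\infty x_n|\le C\rho^{\oa}x_n\quad\text{in } Q_{1/2}^+,$$
with $C$ universal. This is the estimate of \cite[Lemma 3.4]{LY23}.
\end{remark}

For an exponent given in advance, only the proof of Lemma~\ref{lem:step} has to change. We use the standard compactness argument, as in \cite{SS14,LZ20,LY23}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The proof of Theorem~\ref{thm:main} uses $\alpha<\oa$ only through Lemma~\ref{lem:step}, so it suffices to show that \eqref{eq:flat} implies \eqref{eq:better} for $\alpha\in(0,\beta)$ and suitable constants. Take $\eta=1$, $C_1=4C_\beta$, and $\theta\in(0,1/4]$ with $2C_\beta(4\theta)^{1+\beta}\le\theta^{1+\alpha}/2$.

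If no $\delta$ works, there are functions $v_j$ that satisfy \eqref{eq:flat} with $\delta=1/j$ but not \eqref{eq:better}. We have $|v_j|\le2$, and Lemma~\ref{lem:hopf}, applied to $1/j\pm v_j$ with $\varepsilon=2$, gives
$$|v_j|\le(2\mu+2C_0)\,x_n+1/j\quad\text{in } Q_{1/2}^+.$$
By this bound and Theorem~\ref{thm:KS}(ii), a subsequence converges uniformly on $\overline{Q_{1/2}^+}$ to a continuous function $v$ that vanishes on $T_{1/2}$. Viscosity inequalities are preserved under uniform convergence \cite[Section 6]{CIL92}, so $\frac12v(x/2,2^{\gamma-2}t)$ belongs to $S^*(0)$. Applying \eqref{eq:beta} to this function, we find $a\in[-C_1,C_1]$ with
$$|v-ax_n|\le2C_\beta(2\rho)^{1+\beta}\le\theta^{1+\alpha}/2\quad\text{in } Q_\theta^+.$$
Then $|v_j-ax_n|\le\theta^{1+\alpha}$ in $Q_\theta^+$ for some large $j$. This $v_j$ satisfies \eqref{eq:better}, a contradiction.
\end{proof}

\begin{thebibliography}{Wan92b}

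\bibitem[Chu26]{Chu26}
B.~Chu, \emph{Nirenberg's theorem and singular solutions from traceless symmetric matrices}, arXiv:2609.25416.

\bibitem[CIL92]{CIL92}
M.~G. Crandall, H.~Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[DH98]{DH98}
P.~Daskalopoulos and R.~Hamilton, \emph{Regularity of the free boundary for the porous medium equation}, J. Amer. Math. Soc. \textbf{11} (1998), 899--965.

\bibitem[DS20]{DS20}
D.~De~Silva and O.~Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations \textbf{269} (2020), 2419--2429.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[Hua19]{Hua19}
Y.~Huang, \emph{A note on boundary differentiability of solutions of nondivergence elliptic equations with unbounded drift}, arXiv:1904.03610.

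\bibitem[Kaz85]{Kaz85}
J.~L. Kazdan, \emph{Prescribing the curvature of a Riemannian manifold}, CBMS Regional Conf. Ser. in Math. 57, Amer. Math. Soc., 1985.

\bibitem[Kry83]{Kry83}
N.~V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

\bibitem[KS80]{KS80}
N.~V. Krylov and M.~V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem[LY23]{LY23}
K.-A. Lee and H.~Yun, \emph{Boundary regularity for viscosity solutions of fully nonlinear degenerate/singular parabolic equations}, arXiv:2305.14615.

\bibitem[LW06]{LW06}
D.~Li and L.~Wang, \emph{Boundary differentiability of solutions of elliptic equations on convex domains}, Manuscripta Math. \textbf{121} (2006), 137--156.

\bibitem[LiZ19]{LiZ19}
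D.~Li and K.~Zhang, \emph{An optimal geometric condition on domains for boundary differentiability of solutions of elliptic equations}, arXiv:1901.06062.

\bibitem[LZ20]{LZ20}
Y.~Lian and K.~Zhang, \emph{Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations}, J. Differential Equations \textbf{269} (2020), 1172--1191.

\bibitem[LZ22]{LZ22}
Y.~Lian and K.~Zhang, \emph{Boundary pointwise regularity for fully nonlinear parabolic equations and an application to regularity of free boundaries}, arXiv:2208.01194.

\bibitem[MW12]{MW12}
F.~Ma and L.~Wang, \emph{Boundary first order derivative estimates for fully nonlinear elliptic equations}, J. Differential Equations \textbf{252} (2012), 988--1002.

\bibitem[SS14]{SS14}
L.~Silvestre and B.~Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 1694--1717.

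\bibitem[Wan92a]{Wan92a}
L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations. I}, Comm. Pure Appl. Math. \textbf{45} (1992), 27--76.

\bibitem[Wan92b]{Wan92b}
L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations. II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

\end{thebibliography}

\end{document}
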